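\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\La{\Lambda}
\def\fS{\mathfrak S}
\def\fm{\mathfrak m}
\def\sQ{\mathcal Q}
\def\sI{\mathcal I}
\def\sJ{\mathcal J}
\def\sL{\mathcal L}
\def\sC{\mathcal C}
\def\sD{\mathcal D}
\def\sR{\mathcal R}
\def\up{\upsilon}
\def\de{\delta}
\def\End{\operatorname{End}}

\title[Minimal presentations of Hecke endomorphism algebras]{Minimal presentations of Hecke endomorphism algebras by Hasse quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Jensen and Su presented the Hecke endomorphism algebra of a Coxeter group by its Hasse quiver, over a localisation of $\mathbb Z[q]$ in which all Poincar\'e polynomials are invertible. We work over an arbitrary commutative ring, with arbitrary parameters, and ask which relations are needed besides the quasi-idempotent and sandwich relations. For presentations compatible with parabolic subgroups, we determine all sets of generalised braid relations that suffice and, over every local ring, the least possible number of further relations of any form. We also determine the vertices at which every presentation needs further relations. As an application, the presentation of Du, Jensen and Su is valid exactly when the Poincar\'e polynomials of the non-maximal finitary subsets are invertible. As an example, the symmetric group $\fS_n$ needs one or two relations beyond those of its parabolic subgroups over a field, and at most $4d(n)$ over $\mathbb Z[q]$, where $d(n)$ is the number of divisors of $n$.
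\end{abstract}

\maketitle

\section{Introduction}

The $q$-Schur algebra of R. Dipper and G. James \cite{DJ} is the endomorphism algebra of a sum of $q$-permutation modules for the symmetric group. The same construction attaches to any Coxeter system $(W,S)$ a Hecke endomorphism algebra $E(W)$. Viewed as a category, this is the Schur algebroid, which G. Williamson \cite{Wi} categorified by singular Soergel bimodules. He gave generators for it and raised the problem of finding the relations.

The dihedral case was solved by B. Elias \cite[Prop.~2.20]{El}, and in type $A$ one has the web relations of S. Cautis, J. Kamnitzer and S. Morrison \cite{CKM}. For general $W$, J. Du, B. T. Jensen and X. Su \cite[Thm.~5.1]{DJS} presented $E(W)$ by the Hasse quiver of finitary subsets of $S$, after inverting all polynomials with constant term $1$. Apart from two elementary families, their relations are extended braid relations, all placed at the vertex $\emptyset$. Over $\mathbb Z[q]$ they found further relations, which they computed in rank $2$ and for $\fS_4$. Later, Elias and H. Ko \cite{EK} presented the singular Coxeter monoid, which is the case $q=0$, using $r(r-1)$ switchback relations for each finitary subset of size $r$. This paper determines which relations are needed, for every $W$, every commutative ground ring and all parameters.

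We begin in Sections 2 and 3 by introducing a family of braid relations for each finitary subset $K$. It contains both the extended braid relations and deformations of the switchback relations. That the whole family gives a presentation is a fairly direct consequence of \cite{EK}. The main work is to decide which subfamilies do. We consider presentations which, like those of \cite{DJS} and \cite{EK}, restrict to a presentation for each parabolic subgroup. In Section 4 we attach to $K$ and to each residue field a finite poset, which depends only on the vanishing of quotients of Poincar\'e polynomials. Our main result, Theorem \ref{main}, gives in terms of these posets a necessary and sufficient condition for a set of braid relations to be defining. It also shows that, over a local ring, the least number of non-elementary relations of any form required for $K$ is the number of maximal elements of the poset.

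In Section 6 we drop the compatibility with parabolic subgroups and find the vertices at which relations are unavoidable (Theorem \ref{vertices}). This gives the exact range of validity of the theorem of Du, Jensen and Su (Corollary \ref{DJSrange}). Section 7 treats $\fS_n$. Of the $(n-1)(n-2)$ deformed switchback relations for $K=S$, at most $4d(n)$ are needed over $\mathbb Z[q]$, and our list is shortest possible if $n\le 13$ or $n$ is prime (Theorem \ref{typeA}). Over a general non-local ring, Theorem \ref{main} settles the problem for braid relations, but we do not determine the least number of arbitrary relations.

Two of our tools have precedents. Mackey formulas appear as relations in \cite{BEEO} for type $A$, and in \cite{KSSY} in connection with perverse sheaves. The primitive subsets of Section 4 are modelled on the vertices of trivial source modules, studied for Hecke algebras of type $A$ in \cite{Du,DD}.

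\section{Hecke endomorphism algebras and reduced paths}

Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. Let $\La$ be the set of \emph{finitary} subsets, that is, those $I\subseteq S$ with $W_I$ finite. For $I\in\La$ let $w_I$ be the longest element of $W_I$, and put $\ell(I)=\ell(w_I)$. We write $I\sqsubset J$ if $I\subset J$ and $|J|=|I|+1$.

Let $D_I$ and $D_{IJ}$ be the sets of shortest elements of the cosets $W_Iw$ and $W_IwW_J$. For $d\in D_{IJ}$ put $L=I\cap dJd^{-1}$ and $L'=d^{-1}Ld$. It is well known (see \cite[Lem.~2.12]{EK}) that $W_I\cap dW_Jd^{-1}=W_L$, and that each element of $W_IdW_J$ has a unique expression
\begin{equation}\label{howlett}
xdy\qquad(x\in W_I,\ y\in D_{L'}\cap W_J),
\end{equation}
in which the lengths add. The longest element is $d^+=w_Idw_{L'}w_J$.

Let $k$ be a nonzero commutative ring. Choose $q_s\in k$ for $s\in S$, with $q_s=q_t$ if $s$ and $t$ are conjugate. \emph{The $q_s$ need not be invertible.} Let $H$ be the Hecke algebra over $k$, with basis $\{T_w\}$ and $(T_s+1)(T_s-q_s)=0$. Let $q_w$ be the product of the $q_s$ along a reduced word for $w$. For $I\subseteq J$ in $\La$ put
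\[
x_I=\sum_{w\in W_I}T_w,\qquad \pi(J/I)=\sum_{w\in D_I\cap W_J}q_w,\qquad \pi(J)=\pi(J/\emptyset).
\]
We have $\pi(K/I)=\pi(K/J)\pi(J/I)$ for $I\subseteq J\subseteq K$. The \emph{Hecke endomorphism algebra} is
\[
E=E(W)=\End_H\Big(\bigoplus_{I\in\La}x_IH\Big).
\]
The module $x_JH$ is induced from the character $T_s\mapsto q_s$ $(s\in J)$. An element $h=\sum a_wT_w$ satisfies $hT_s=q_sh$ if and only if $a_w=a_{ws}$ for all $w$. So, if $1_I$ denotes the projection onto $x_IH$, then $1_IE1_J$ has the basis
\[
\phi^d_{IJ}:x_J\longmapsto\sum_{w\in W_IdW_J}T_w\qquad(d\in D_{IJ}).
\]
In particular $E$ commutes with base change, and $E(W_K)$ embeds in $E$ for $K\subseteq S$.

The \emph{Hasse quiver} $Q$ has vertex set $\La$ and two arrows $\up_{I,J}=[I,J]$ and $\de_{J,I}=[J,I]$ for each $I\sqsubset J$. Let $\sQ$ be its path algebra over $k$, with trivial paths $e_I$. We write a path in $e_{I_0}\sQ e_{I_m}$ as $[I_0,\dots,I_m]$ and read it from left to right, so that $\up_{I,J}$ is an \emph{up step} and $\de_{J,I}$ is a \emph{down step}. For any $I\subseteq J$ in $\La$, the symbols $\up_{I,J}$ and $\de_{J,I}$ denote monotone paths $[I,\dots,J]$ and $[J,\dots,I]$.

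Define $\psi:\sQ\to E$ by sending $e_I$ to $1_I$, $\up_{I,J}$ to the inclusion $x_JH\to x_IH$, and $\de_{J,I}$ to the map $x_Ih\mapsto x_Jh$. Let $\sI=\ker\psi$. A \emph{relation} is an element of some $e_I\sI e_J$, and $I,J$ are its \emph{ends}. The following relations from \cite{DJS} will be called \emph{elementary}.
\begin{itemize}
\item[(E1)] {\sf Quasi-idempotent relations:} $[J,I,J]=\pi(J/I)e_J$ for $I\sqsubset J$.
\item[(E2)] {\sf Sandwich relations:} $[I,J,K]=[I,J',K]$ and $[K,J,I]=[K,J',I]$ for $I\sqsubset J\sqsubset K$ and $I\sqsubset J'\sqsubset K$.
\end{itemize}
For $K\subseteq S$ we write $Q_K$, $\sQ_K$ and $\sI_K=\sI\cap\sQ_K$ for the objects attached to $W_K$.

Reversal of paths preserves $\sI$. Indeed, evaluation at $x_J$ identifies $1_IE1_J$ with $x_IH\cap Hx_J$, composition being $(hx_J,x_Jh')\mapsto hx_Jh'$. Thus $T_w\mapsto T_{w^{-1}}$ induces an anti-automorphism of $E$, and it interchanges $\psi(\up_{I,J})$ and $\psi(\de_{J,I})$.

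For a path $\gamma=[I_0,\dots,I_m]$ put
\[
|\gamma|=\sum_{i=1}^m|\ell(I_i)-\ell(I_{i-1})|,\qquad
w(\gamma)=w_{I_0}\prod_{i:\,I_{i-1}\sqsubset I_i}(w_{I_{i-1}}w_{I_i}),
\]
with the factors in order of increasing $i$. We call $|\gamma|$ the \emph{weight} of $\gamma$, and \emph{lighter} means of strictly smaller weight. The path is \emph{reduced} if the lengths of the factors of $w(\gamma)$ add, or equivalently if
\begin{equation}\label{reduced}
|\gamma|=2\ell(w(\gamma))-\ell(I_0)-\ell(I_m).
\end{equation}
In this case $w(\gamma)$ is the longest element of $W_{I_0}w(\gamma)W_{I_m}$. Subpaths and reversals of reduced paths are reduced, and reversal inverts $w(\gamma)$; see \cite{EK} or the summary in \cite[\S2]{EKLP}.

\emph{Whenever $K\in\La$ is fixed, we write $\hat a=K\setminus\{a\}$, $\widehat{ab}=K\setminus\{a,b\}$ and $I^*=w_KIw_K$, and we call $|K\setminus I|$ the corank of $I\subseteq K$.}

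For distinct $a,c\in K$, Elias and Ko construct a reduced path $Z_{a,c}$ through proper subsets of $K$, with ends $\hat a,\hat c^{\,*}$ and $w(Z_{a,c})=w_K$. It depends only on $(W_K,K)$, $a$ and $c$. A \emph{switchback at $K$} replaces a subpath $[\hat a,K,\hat c^{\,*}]$ by $Z_{a,c}$, or conversely. A \emph{move} is either a switchback or the replacement of one side of a sandwich relation by the other. Moves preserve $|\gamma|$ and $w(\gamma)$.

\begin{theorem}[{Elias--Ko \cite[Thms.~5.30, 5.31]{EK}}]\label{EK}
Any two reduced paths with the same ends and the same $w(\gamma)$ are joined by moves. Any non-reduced path is joined by moves to a path containing some $[J,I,J]$ with $I\sqsubset J$.
\end{theorem}

The next lemma goes back to R. Howlett \cite{Ho} and V. Deodhar \cite{De}; compare the atomic expressions in \cite{Ko}.

\begin{lemma}\label{factor}
Let $L,L'\in\La$ and $d\in D_{LL'}$ with $d^{-1}Ld=L'$. There is a path $[L_0,M_1,L_1,\dots,M_r,L_r]$ with $L_0=L$, $L_r=L'$, $L_{i-1}\sqsubset M_i$ and $L_i=w_{M_i}L_{i-1}w_{M_i}$, such that
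\[
d=\nu_1\cdots\nu_r,\qquad \nu_i=w_{L_{i-1}}w_{M_i},
\]
and the lengths add. If $L\subseteq K$ and $d\in W_K$, the path lies in $Q_K$. If moreover $L\sqsubset K$, then $r\le1$.
\end{lemma}

\begin{proof}
If $d\ne1$, choose $s\in S$ with $sd<d$. Then $s\notin L$, and $M_1=L\cup\{s\}$ consists of left descents of $w_Ld=dw_{L'}$. So $M_1$ is finitary and $w_Ld=w_{M_1}d'$ with $d'\in D_{M_1}$. Hence $d=\nu_1d'$ with lengths adding, and $d'$ is shortest in $W_{L_1}d'=d'W_{L'}$. Now apply induction to $d'$. If $d\in W_K$ and $M_1=K$, then $d'=1$.
\end{proof}

\section{Mackey relations and braid relations}

We first lift the basis of $E$ to $\sQ$. Let $d\in D_{IJ}$, take $L,L'$ as in \eqref{howlett}, and fix a factorisation as in Lemma \ref{factor}. Define
\begin{equation}\label{theta}
\theta^d_{IJ}=\de_{I,L}\,\tau_1\cdots\tau_r\,\up_{L',J},\qquad
\tau_i=[L_{i-1},M_i,L_i]-\sum_y\theta^y_{L_{i-1}L_i},
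\end{equation}
where $y$ runs over the elements of $D_{L_{i-1}L_i}\cap W_{M_i}$ other than $\nu_i$. This is a recursion on $2\ell(d^+)-\ell(I)-\ell(J)$. Indeed, that number is at least $2\ell(\nu_i)$, and the corresponding number for $y$ is less than $2\ell(\nu_i)$ because $y^+\neq w_{M_i}$.

\begin{lemma}\label{lift}
We have $\psi(\theta^d_{IJ})=\phi^d_{IJ}$. Moreover, $\theta^d_{IJ}$ is the sum of a reduced path $\gamma$ with $w(\gamma)=d^+$ and a $\mathbb Z$-linear combination of lighter paths.
\end{lemma}

\begin{proof}
The map $\psi[L_{i-1},M_i,L_i]$ sends $x_{L_i}$ to $x_{M_i}$. So by induction $\psi(\tau_i)=\phi^{\nu_i}_{L_{i-1}L_i}$, which is left multiplication by $T_{\nu_i}$. Hence $\psi(\theta^d_{IJ})$ sends $x_J$ to $x_IT_d\sum_{y\in D_{L'}\cap W_J}T_y$, and the first claim follows from \eqref{howlett}. Again by induction, the unique heaviest term is $\gamma=\de_{I,L}[L_0,M_1,\dots,M_r,L_r]\up_{L',J}$. We have $w(\gamma)=w_I\nu_1\cdots\nu_r(w_{L'}w_J)=d^+$, with lengths adding.
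\end{proof}

Thus $\psi$ is surjective, and for $I,J\subseteq K\in\La$ we have the {\sf Mackey relation}
\begin{equation}\label{mackey}
\up_{I,K}\de_{K,J}=\sum_{d\in D_{IJ}\cap W_K}\theta^d_{IJ}.
\end{equation}
It lies in $\sQ_K$, and its coefficients are integers independent of the parameters.

Now fix $K\in\La$. For $I,J\subsetneq K$ put $h_{IJ}=\up_{I,K}\de_{K,J^*}$; note the twist on $J$. A path through $K$ with ends $I,J^*$ has weight at least $|h_{IJ}|$, with equality only if it has this form.

\begin{definition}
A \emph{detour} is a reduced path $\gamma$ in $Q_K$ which avoids $K$ and has $w(\gamma)=w_K$. A {\sf braid relation} for $K$ is a relation of the form
\[
h_{IJ}-\gamma+(\text{a linear combination of lighter paths in }Q_K),
\]
where $\gamma$ is a detour with ends $I,J^*$.
\end{definition}

Examples are the extended and refined braid relations and the relations (T1)--(T4) of \cite{DJS}. The Mackey relation with ends $\hat a,\hat c^{\,*}$ is a braid relation if $a\ne c$. Indeed, by Lemma \ref{factor}, the heaviest path on its right hand side could meet $K$ only if $\hat c^{\,*}=\hat a^*$.

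To classify braid relations, consider quadruples $x=(I,J;a,c)$ with $I,J\subsetneq K$, $a\in K\setminus I$, $c\in K\setminus J$ and $a\ne c$. Each gives a detour
\[
Z_x=\up_{I,\hat a}\,Z_{a,c}\,\de_{\hat c^{\,*},J^*}.
\]
There is no quadruple if $I=J$ has corank one. If $I=J$ has corank two there are two, and we keep them distinct. In all other cases we identify the quadruples with the same $I$ and $J$, and may write simply $(I,J)$. The resulting objects are called \emph{types}. A move in $Q_K$ is called \emph{low} if neither of its sides meets $K$.

\begin{lemma}\label{low}
Every detour is joined by low moves to some $Z_x$. If two quadruples $x,x'$ define the same type, then $Z_x$ and $Z_{x'}$ are joined by low moves.
\end{lemma}

\begin{proof}
By Theorem \ref{EK} for $W_K$, a detour is joined to $h_{IJ}$ by moves. The first move that is not low is a switchback at $K$. It produces a path through $K$ of weight $|h_{IJ}|$, so the path before it is some $Z_x$.

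Next we make an observation. Suppose a detour with ends $I,J^*$ begins with $[I,I\setminus\{s\}]$. Put $v=w_{I\setminus\{s\}}w_I$ and $t=w_Isw_I$. The rest $\gamma'$ of the path is reduced with $w(\gamma')=vw_K$, so $J^*$ consists of right descents of $vw_K$. But $vt<v$, whence $vw_Kt^*>vw_K$. Therefore
\begin{equation}\label{first}
w_Isw_I\notin J .
\end{equation}

Two quadruples of the same type are connected by changing one of $a,c$ at a time. We compare $(I,J;a,c)$ with $(I,J;b,c)$; the other case is the same argument read from the right. Using sandwich moves, we may assume $I=\widehat{ab}$ and $J=\hat c$. The path $Z_{a,c}$ begins with a down step, which by \eqref{first} removes $w_{\hat a}cw_{\hat a}$. Since $b\ne c$, a switchback at $\hat a$ applies to the first two steps of $\up_{I,\hat a}Z_{a,c}$. The result is a detour beginning with a down step, which by \eqref{first} removes $w_Icw_I$. The same holds for $\up_{I,\hat b}Z_{b,c}$. After this common first step we have two reduced paths with the same ends and the same element $vw_K\ne w_K$. They are joined by moves in $Q_K$, and by \eqref{reduced} the paths that occur are too light to meet $K$.
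\end{proof}

A braid relation \emph{has type $x$} if its detour is joined to $Z_x$ by low moves. For $I=J=\widehat{ab}$, a detour beginning with $[\widehat{ab},\hat a]$ gives the type $(I,I;a,b)$, as we see by applying the lemma to the rest of the path.

Let $\sL_K$ be the ideal of $\sQ_K$ generated by its elementary relations and the $\sI_L$ with $L\subsetneq K$. Put
\[
A_K=\sQ_K/\sL_K,\qquad N_K=\sI_K/\sL_K .
\]
The ideal $N_K$ of $A_K$ measures the relations that are new at $K$.

\begin{proposition}\label{pres}
\begin{itemize}
\item[(1)] The ideal $\sI$ is generated by the $\sI_K$ with $K\in\La$.
\item[(2)] Braid relations of every type $x$ exist, and all those of type $x$ have the same image $\rho_x\in N_K$.
\item[(3)] The ideal $N_K$ is generated by the $\rho_{(\hat a,\hat c)}$ with $a\ne c$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a move \emph{valid} for an ideal if the difference of its two sides is congruent to a combination of lighter paths modulo that ideal. We claim that all moves in $Q_K$ are valid for $\sI_K$. By induction on $|K|$, all of them except the switchbacks at $K$ are already valid for $\sL_K$. The detour of the Mackey relation with ends $\hat a,\hat c^{\,*}$ is joined to $Z_{a,c}$ by low moves. So the switchbacks at $K$ are valid for the ideal generated by $\sL_K$ and these Mackey relations, and the claim follows.

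Let $\sJ\subseteq\sI$ be an ideal containing the elementary relations. Suppose that every move applicable to a path in $e_I\sQ e_J$ of weight at most $m$ is valid for $\sJ$. By Theorem \ref{EK}, Lemma \ref{lift} and induction on the weight, each such path is congruent modulo $\sJ$ to a combination of the $\theta^d_{IJ}$. Their images in $E$ are linearly independent, so every relation among these paths lies in $\sJ$. This proves (1). Applied to $W_K$, it proves that the Mackey relations above generate $N_K$. It also proves that a relation in $e_I\sQ_Ke_{J^*}$ whose paths are all lighter than $h_{IJ}$ lies in $\sL_K$, since no switchback at $K$ applies to a path that light.

The validity of the switchbacks gives a braid relation with detour $Z_x$ for every $x$. By Lemma \ref{low}, the difference of two braid relations of type $x$ is congruent modulo $\sL_K$ to a relation among paths lighter than $h_{IJ}$. So it lies in $\sL_K$. This gives (2) and (3).
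\end{proof}

Let $x=(I,J;a,c)$ and $y=(I',J';a,c)$ with $I'\subseteq I$ and $J'\subseteq J$. Then (2) and the relations (E1) give
\begin{equation}\label{transfer}
\rho_y=\up_{I',I}\,\rho_x\,\de_{J^*,J'^*},\qquad
\pi(I/I')\pi(J/J')\,\rho_x=\de_{I,I'}\,\rho_y\,\up_{J'^*,J^*}.
\end{equation}
Reversing paths and then applying $*$ defines an anti-automorphism $\sigma$ of $A_K$ preserving $N_K$. It takes $\rho_{(\hat a,\hat c)}$ to $\rho_{(\hat c,\hat a)}$. So $\sigma(\rho_x)=\rho_{\sigma x}$, where $\sigma(I,J;a,c)=(J,I;c,a)$.

\begin{definition}
A set $\sR$ of relations is a \emph{parabolic presentation} if, for every $S'\subseteq S$, the ideal $\sI_{S'}$ is generated by $\sR\cap\sQ_{S'}$ and the elementary relations in $\sQ_{S'}$.
\end{definition}

The \emph{support} of a relation is the least $S'$ for which it lies in $\sQ_{S'}$. By Proposition \ref{pres}(1) and induction, $\sR$ is a parabolic presentation if and only if, for each $K\in\La$, its members with support $K$ generate $N_K$. Since $\psi$ is a surjection onto a free module, $\sI$ and $\sI_K$ commute with base change. Hence generating sets of $\sI$ and of $N_K$ remain so after base change.

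\section{Primitive subsets}

\emph{In this section $k$ is a field and $K\in\La$ is fixed.} Call $C\in\La$ \emph{primitive} if $\pi(C/I)=0$ for all $I\sqsubset C$, and hence for all $I\subsetneq C$. The empty set is primitive, and primitivity is preserved by conjugation.

\begin{lemma}\label{index}
Let $I,C\subseteq L\in\La$ with $C$ primitive.
\begin{itemize}
\item[(1)] If $\pi(L/I)\ne0$, then $dCd^{-1}\subseteq I$ for some $d\in D_{IC}\cap W_L$.
\item[(2)] Let $C\sqsubset L$ and $C'=w_LCw_L$. Then $\pi(L/I)=0$ unless $I\in\{C,C',L\}$. If $C\ne C'$, then $\pi(L/C)=\pi(L/C')=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{howlett},
\[
\pi(L/I)=\sum_{d\in D_{IC}\cap W_L}q_d\,\pi\big(C/(d^{-1}Id\cap C)\big).
\]
Only the $d$ with $dCd^{-1}\subseteq I$ contribute, which gives (1). If $C\sqsubset L$ and $I\ne L$, Lemma \ref{factor} shows that either $d=1$ and $I=C$, or $d=w_Iw_L$ and $I=C'$. This gives (2), as $C$ and $C'$ may be interchanged.
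\end{proof}

Let $\succeq$ be the preorder on the \emph{proper} subsets of $K$ generated by
\[
J\succeq I\ \text{ if } I\subseteq J,\qquad I\succeq J\ \text{ if } I\subseteq J\text{ and }\pi(J/I)\ne0 .
\]
Its equivalence classes, called simply \emph{classes}, form a poset. Distinct primitive subsets $C,C'$ are \emph{linked through $L$} if $C\sqsubset L\subsetneq K$ and $C'=w_LCw_L$. By Lemma \ref{index}(2), $C$, $L$ and $C'$ then lie in one class, and $L$ is not primitive.

\begin{lemma}\label{classes}
Let $I,C\subsetneq K$ with $C$ primitive.
\begin{itemize}
\item[(1)] There is a primitive $I'\subseteq I$ with $\pi(I/I')\neq0$.
\item[(2)] We have $I\succeq C$ if and only if $C$ is joined by links to a subset of $I$. If $C$ has corank one, this means $I=C$. Otherwise it means that $W_C$ is conjugate in $W_K$ to a subgroup of $W_I$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), take $I'$ minimal with $\pi(I/I')\ne0$. In (2) the condition is clearly sufficient. For necessity, argue along a sequence of generating inequalities. It is enough to show that, if $I\subseteq L\subsetneq K$ and $\pi(L/I)\ne0$, then each primitive subset of $L$ is joined by links to a subset of $I$. This follows by applying Lemma \ref{factor} to the element $d$ of Lemma \ref{index}(1).

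A subset of corank one has no links. If $W_C$ is conjugate in $W_K$ into $W_I$, then $dCd^{-1}\subseteq I$ for some $d\in D_{IC}\cap W_K$. When $C$ has corank at least two, the sets $M_i$ in the factorisation of $d$ are proper and so give links.
\end{proof}

So every class has primitive members, and they are connected by links. A primitive subset of corank one forms a class by itself, and this class is maximal.

Suppose the primitive members of a class have corank two. A member $\widehat{ab}$ has at most one link through $\hat a$, at most one through $\hat b$, and no others. So these members can be listed as
\begin{equation}\label{chain}
C_i=K\setminus\{a_{i-1},a_i\}\quad(1\le i\le r),
\end{equation}
with $C_i$ and $C_{i+1}$ linked through $\hat a_i$. Either there is no further link, or $C_r$ is linked to $C_1$ through $\hat a_r=\hat a_0$. We call the class a \emph{chain} or a \emph{cycle} accordingly. In a chain, $w_{\hat a_0}$ normalises $C_1$ and $w_{\hat a_r}$ normalises $C_r$.

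\begin{definition}
An ordered pair of classes is \emph{admissible} unless it is $(\{C\},\{C\})$ with $C$ primitive of corank one. Order the admissible pairs componentwise, call the maximal elements of this poset \emph{maximal pairs}, and let $\mu(K)$ be their number. A maximal pair is \emph{exceptional} if it is $(\sC,\sC)$ with $\sC$ a chain.
\end{definition}

A pair of classes below an admissible pair is admissible. A type $(I,J;a,c)$ lies \emph{over} the pair of classes of $I$ and $J$, and the admissible pairs are exactly those with a type over them.

For $x,y$ as in \eqref{transfer}, draw an arrow $x\to y$, and also an arrow $y\to x$ if $\pi(I/I')\pi(J/J')\ne0$. We say that $x$ \emph{leads to} $y$ if there is a directed path from $x$ to $y$. Two types are \emph{equivalent} if each leads to the other.

\begin{lemma}\label{fibres}
\begin{itemize}
\item[(1)] The types over an admissible pair are all equivalent, unless the pair is $(\sC,\sC)$ with $\sC$ a chain. In that case each is equivalent to $(C_1,C_1;a_0,a_1)$ or to its image under $\sigma$.
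\item[(2)] If a set $X$ of types leads to every type over a maximal pair, then it leads to every type.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{classes}(1), we need only consider types whose two subsets $C,D$ are primitive. Let $C,C'$ be linked through $L$. Then $L\ne D$, so there is a type $(L,D;a,c)$, and it is equivalent to both $(C,D;a,c)$ and $(C',D;a,c)$. The same applies in the second coordinate. This proves the claim unless some $(C,D)$ carries two types, that is, unless the pair is $(\sC,\sC)$ with $\sC$ a chain or a cycle.

In that case, call the types $(C_i,C_j)$ with $i<j$ and the types $(C_i,C_i;a_{i-1},a_i)$ \emph{positive}, and call their images under $\sigma$ \emph{negative}. For $i<j$, the type $(C_i,C_j)$ is equivalent to $(C_{j-1},C_j)$, and then through $(\hat a_{j-1},C_j;a_{j-1},a_j)$ to the positive type on $(C_j,C_j)$. It is also equivalent to $(C_i,C_{i+1})$, and then through $(C_i,\hat a_i;a_{i-1},a_i)$ to the positive type on $(C_i,C_i)$. So all positive types are equivalent, as are all negative types. In a cycle, $(\hat a_0,C_1;a_0,a_1)$ is equivalent both to the positive type on $(C_1,C_1)$ and to the negative type $(C_r,C_1)$.

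(2) By Lemma \ref{classes}(2), a type leads to some type over each smaller pair. So $X$ leads to some type over every admissible pair. By (1), it remains to consider $(\sC,\sC)$ for a chain $\sC$ which is not a maximal class. Then $\sC$ lies below $\{\hat a\}$ for some primitive $\hat a$. By (1), $X$ leads to all types over $(\{\hat a\},\sC)$ and $(\sC,\{\hat a\})$. These form a $\sigma$-stable set, so the types over $(\sC,\sC)$ to which they lead form a nonempty $\sigma$-stable set. By (1) it contains all types over $(\sC,\sC)$.
\end{proof}

\section{Minimal Hasse quiver presentations}

We now show that every maximal pair requires a relation. An exceptional pair requires two braid relations, but these can be merged into one relation of another form.

\begin{lemma}\label{lower}
Let $k$ be a field and let $\sR$ be a set of relations generating $N_K$. For each maximal pair $(\sC,\sD)$, some member of $\sR$ has ends $I,J^*$ with $I\in\sC$ and $J\in\sD$.
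\end{lemma}

\begin{proof}
Let $\psi^\circ:\sQ_K\to E$ be the linear map which agrees with $\psi$ on paths avoiding $K$ and kills all other paths. It is multiplicative. It vanishes on $\sL_K$, since each generator either avoids $K$ or has $K$ as an end.

The elements $\eta_{IJ}=\psi(h_{IJ})$ are linearly independent, and $\psi^\circ(\rho_x)=-\eta_{IJ}$ for $x=(I,J;a,c)$. For $I'\sqsubset I\subsetneq K$ we have
\[
\psi(\up_{I',I})\eta_{IJ}=\eta_{I'J},\qquad \psi(\de_{I,I'})\eta_{I'J}=\pi(I/I')\eta_{IJ},
\]
and similarly on the right. So, for any downward closed set of pairs of classes, the corresponding $\eta_{IJ}$ span a $\psi^\circ(\sQ_K)$-bimodule. By Proposition \ref{pres}(3), $\psi^\circ(N_K)$ lies in the span belonging to the admissible pairs. If the lemma failed for $(\sC,\sD)$, then $\psi^\circ(\sR)$ would lie in the span belonging to the other admissible pairs, and hence so would $\psi^\circ(N_K)$. But this span does not contain $\psi^\circ(\rho_x)$ for $x$ over $(\sC,\sD)$.
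\end{proof}

\begin{lemma}\label{two}
Let $k$ be a field and let $x$ be a type over an exceptional pair $(\sC,\sC)$. Then $N_K$ is not generated by $\rho_x$ together with the $\rho_y$ for $y$ not over $(\sC,\sC)$.
\end{lemma}

\begin{proof}
Use the notation \eqref{chain}. As $\sC$ is maximal, it consists of $C_1,\dots,C_r$ and $\hat a_0,\dots,\hat a_r$, and no $\hat a_i$ is primitive. By Lemma \ref{index}(2), the scalars $u=\pi(\hat a_0/C_1)$ and $u'=\pi(\hat a_r/C_r)$ are nonzero. The same lemma shows that the primitive subsets $C\sqsubset\hat a_i$ form a single orbit under conjugation by $w_{\hat a_i}$, so the $a_i$ are distinct. By Lemma \ref{classes}(2), $*$ preserves $\sC$, and so it permutes $\{a_0,a_r\}$.

We construct an $A_K$-module. Let $B$ be the free unital $k$-algebra on two idempotents $p,p'$. The alternating words in $p,p'$ form a basis, and the \emph{degree} of an element is the greatest length of a word occurring in it. Put
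\[
V_{\hat a_0}=pB,\qquad V_{\hat a_r}=p'B,\qquad V_I=B\ \text{ for all other }I\in\sC,
\]
and $V_I=0$ for the remaining $I\subseteq K$. Let $\de_{\hat a_0,C_1}$ and $\de_{\hat a_r,C_r}$ act by left multiplication by $up$ and $u'p'$. Let all other arrows between members of $\sC$ act by the inclusion or the identity.

Since $V_K=0$, we need only check that $\sI_L$ acts as zero for $L\sqsubset K$. This is trivial unless $L=\hat a_i$. The left module $E(W_L)1_L$ is one-dimensional at each $I\subseteq L$, with $\up_{I',I}$ acting by $1$ and $\de_{I,I'}$ by $\pi(I/I')$. As $\sC$ is maximal, the components with $I\notin\sC$ form a submodule. Let $U$ be the quotient. For $0<i<r$, the restriction of $V$ to $Q_L$ is $U\otimes B$, by Lemma \ref{index}(2). For $i=0$ it is $(U\otimes pB)\oplus(U'\otimes(1-p)B)$, where $U'$ is the one-dimensional representation at $C_1$ with all arrows zero. The elementary relations kill $U'$ because $C_1$ is primitive. No braid relation for a subset of $L$ has both ends $C_1$, because $w_LC_1w_L=C_1\sqsubset L$. So $\sI_L$ kills $U'$, by Proposition \ref{pres}. The case $i=r$ is the same, and $V$ is an $A_K$-module.

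The image of $e_{C_1}A_Ke_{C_1}$ in $\End_B(V_{C_1})=B$ contains $p$ and $p'$, so it is $B$. Let $\bar N$ be the image of $e_{C_1}N_Ke_{C_1}$. Then $B/\bar N$ is a quotient of the finite-dimensional algebra $1_{C_1}E(W_K)1_{C_1}$, so $\bar N\ne0$. The elements $\rho_{(\hat a_0,\hat a_r)}$ and $\rho_{(\hat a_r,\hat a_0)}$ act by left multiplication by some
\[
f\in pBp\cup pBp'\quad\text{and}\quad f'\in p'Bp\cup p'Bp',
\]
and the $\rho_y$ in the statement act as zero. By Lemma \ref{fibres}(1), $x$ is equivalent to one of $(\hat a_0,\hat a_r)$ and $(\hat a_r,\hat a_0)$. Suppose the lemma fails. Applying $\sigma$, we see that it fails for both of these types. Hence $BfB=\bar N=Bf'B$, and $f,f'\neq0$.

Put $z=pp'p$. Then $Bp=k[z]p\oplus p'k[z]p$. Also $zf=fp'p$ if $f\in pBp$, and $zf=fpp'$ if $f\in pBp'$. So $BfB=fB\oplus p'fB$. The space $fB$ has a basis consisting of $f$ and one element of each higher degree, and its words begin with $p$. Left multiplication by $p'$ raises these degrees by one. It follows that the nonzero elements of least degree in $BfB$ are the scalar multiples of $f$. The same holds for $f'$, so $f$ and $f'$ are proportional. This contradicts $pB\cap p'B=0$.
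\end{proof}

\emph{From now on $k$ is again any commutative ring. For a maximal ideal $\fm$, the notions of Section 4 ``at $\fm$'' are those for the field $k/\fm$. If $k$ is local, they refer to its residue field.}

\begin{lemma}\label{merge}
Let $C=\widehat{ab}$. Suppose that $w_{\hat a}$ normalises $C$ and that $u=\pi(\hat a/C)$ is a unit. Then the ideal generated by $\rho^+=\rho_{(C,C;a,b)}$ and $\rho^-=\rho_{(C,C;b,a)}$ is generated by one relation.
\end{lemma}

\begin{proof}
Write $\up=\up_{C,\hat a}$ and $\de=\de_{\hat a,C}$, and let $\up^*,\de^*$ be their images under $*$. Put $\nu=w_{\hat a}w_K$, so that $\nu^{-1}\hat a\nu=\hat a^*$ and $\nu^{-1}C\nu=C^*$. The map $\psi$ sends both $\tau=\theta^\nu_{\hat a\hat a^*}$ and $\theta=\theta^\nu_{CC^*}$ to left multiplication by $T_\nu$. The heaviest path of $\tau$ is $[\hat a,K,\hat a^*]$, and that of $\theta$ avoids $K$. So $\up\tau-\theta\up^*$ and $\tau\de^*-\de\theta$ are braid relations, of types $(C,\hat a)$ and $(\hat a,C)$. Therefore
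\[
\de\,\rho_{(C,\hat a)}=u\tau-\de\theta\up^*=\rho_{(\hat a,C)}\up^*\quad\text{in }A_K .
\]
Now $\rho^+=\up\rho_{(\hat a,C)}$ and $\rho^-=\rho_{(C,\hat a)}\de^*$. So the idempotent $\epsilon=u^{-1}\up\de$ satisfies $\epsilon\rho^+=\rho^+$ and $\epsilon\rho^-=u^{-1}\rho^+\up^*\de^*$. Put
\[
\rho=\rho^++(e_C-\epsilon)\rho^-.
\]
The ideal generated by $\rho$ contains $\epsilon\rho=\rho^+$. Hence it contains $(e_C-\epsilon)\rho^-$ and $\epsilon\rho^-$, and so $\rho^-$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a commutative ring with arbitrary parameters $q_s$, and let $K\in\La$.
\begin{itemize}
\item[(1)] For a set $X$ of types, the following are equivalent.
\begin{itemize}
\item[(a)] The braid relations $\rho_x$ with $x\in X$ generate $N_K$.
\item[(b)] At every maximal ideal of $k$, the set $X$ leads to every type.
\item[(c)] At every maximal ideal of $k$, the set $X$ contains a type over each maximal pair, and two inequivalent types over each exceptional pair.
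\end{itemize}
\item[(2)] If $k$ is local, the least number of relations generating $N_K$ is $\mu(K)$. Thus the least size of a parabolic presentation of $E(W)$ is $\sum_{K\in\La}\mu(K)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{fibres}, (c) implies (b). Assume (b), and let $N'$ be the ideal generated by the $\rho_x$ with $x\in X$. For any type $y$, the formulas \eqref{transfer} show that the ideal $\{c\in k\mid c\rho_y\in N'\}$ lies in no maximal ideal. So $\rho_y\in N'$, and (a) follows from Proposition \ref{pres}(3). Finally, assume (a) and pass to $k/\fm$. There the relations of equivalent types generate the same ideal, so Lemmas \ref{lower} and \ref{two} give (c).

(2) Lemma \ref{lower}, applied over the residue field, gives the lower bound. For the upper bound, take one braid relation over each maximal pair that is not exceptional. For each exceptional pair take the relation of Lemma \ref{merge}, with $C=C_1$ and $a=a_0$. Here $\pi(\hat a_0/C_1)$ is a unit, as shown in the proof of Lemma \ref{two}. These $\mu(K)$ relations generate $N_K$, by Lemma \ref{fibres} and (1).
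\end{proof}

\begin{corollary}
Let $k$ be local and $|K|=r\ge2$. If $\pi(K/I)$ is a unit for some $I$ of corank at least two, then $N_K$ is generated by one relation. If all subsets of corank one are primitive, then $r(r-1)$ relations are necessary.
\end{corollary}

\begin{proof}
In the first case the class of $I$ is the greatest class, by Lemmas \ref{index}(1) and \ref{classes}. In the second case the maximal pairs are the $(\{\hat a\},\{\hat c\})$ with $a\ne c$.
\end{proof}

The second case occurs in type $A_1\times\dots\times A_1$ with $q=-1$.

\begin{remark}
Theorem \ref{main} does not describe presentations that are not parabolic. Let $W$ have type $A_1\times A_1\times A_1$, with $1+q$ a unit, and put $p_I=\pi(I)^{-1}\up_{\emptyset,I}\de_{I,\emptyset}$. Up to a unit,
\[
p_{123}=p_1p_2p_3+(p_{12}-p_2p_1)
\]
is a braid relation for $S$. Multiplying it on the left by $e_\emptyset-p_1$ gives $p_2p_1=p_1p_2p_1$. In its presence, the relation $p_{12}=p_2p_1$ therefore follows from $p_{12}=p_1p_2$.
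\end{remark}

\section{The ground rings for the extended braid relations}

In this section presentations are not assumed to be parabolic. Call $I\in\La$ \emph{non-maximal} if it is properly contained in another member of $\La$.

\begin{theorem}\label{vertices}
Let $\La_0$ be a subset of $\La$ with $\emptyset\in\La_0$. The following are equivalent.
\begin{itemize}
\item[(a)] The ideal $\sI$ is generated by the elementary relations and the relations with both ends in $\La_0$.
\item[(b)] The set $\La_0$ contains every non-maximal $I$ for which the $\pi(I/J)$ with $J\sqsubset I$ generate a proper ideal of $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (b) says that $\La_0$ contains every non-maximal subset which is primitive at some $\fm$. Assume this and fix $K$ and $\fm$. By Lemma \ref{classes}(1), every type is equivalent to a type $(I,J;a,c)$ with $I$ and $J$ primitive, and then $I,J^*\in\La_0$. So (a) follows from Theorem \ref{main}(1) and Proposition \ref{pres}(1).

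Conversely, let $I\notin\La_0$ be non-maximal and primitive at $\fm$. We may replace $k$ by $k/\fm$. Since $I\ne\emptyset$, every path in $e_I\sQ e_\emptyset$ has a first step. Define a linear map $\Psi:e_I\sQ e_\emptyset\to E$ by
\[
\Psi(\gamma)=\begin{cases}\psi(\gamma),&\text{if $\gamma$ begins with a down step},\\ 0,&\text{otherwise.}\end{cases}
\]
Consider $\alpha\rho\beta\in e_I\sQ e_\emptyset$, where $\alpha,\beta$ are paths and $\rho$ is one of the relations in (a). We claim that all paths occurring in it begin with a step in the same direction. This is clear if $\alpha$ is nontrivial. Otherwise $\rho$ has left end $I$ and so is elementary. The claim then holds for (E2) by inspection, and for (E1) because $\pi(I/J)=0$. It follows that $\Psi(\alpha\rho\beta)=0$.

Now choose $K\in\La$ with $I\sqsubset K$, and take the Mackey relation \eqref{mackey} with $J=\emptyset$. Its left side begins with an up step, while each $\theta^d_{I\emptyset}$ begins with $\de_{I,\emptyset}$. So $\Psi$ sends this relation to $-\sum_d\phi^d_{I\emptyset}\ne0$, and (a) fails.
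\end{proof}

Put $\chi_s=[\emptyset,\{s\},\emptyset]$, so that $\psi(\chi_s)$ is multiplication by $1+T_s$. Let $K\in\La$ with $|K|\ge2$, and let $s_1\cdots s_l$ be a reduced word for $w_K$. Expressing $x_K$ in the generators $1+T_s$ gives an {\sf extended braid relation}
\[
\up_{\emptyset,K}\de_{K,\emptyset}=\chi_{s_1}\cdots\chi_{s_l}+(\text{a combination of shorter monomials in the }\chi_s,\ s\in K).
\]
In \cite{DJS} one such relation is imposed for each total ordering of $K$. We allow any family with at least one relation for each such $K$, and with one for each of the two reduced words when $|K|=2$.

\begin{corollary}\label{DJSrange}
The quasi-idempotent, sandwich and extended braid relations present $E(W)$ over $k$ if and only if $\pi(I)$ is a unit for every non-maximal $I\in\La$.
\end{corollary}

\begin{proof}
The extended braid relations for $K$ are braid relations, and they represent every type $(\emptyset,\emptyset;a,c)$. If $\pi(I)$ and $\pi(J)$ are units, this type leads to $(I,J;a,c)$ at every $\fm$. So the condition is sufficient, by Theorem \ref{main}(1). Conversely, suppose $\pi(I)\in\fm$ for some non-maximal $I$, and take $I$ minimal with this property. Then $I$ is nonempty and primitive at $\fm$. Now apply Theorem \ref{vertices} with $\La_0=\{\emptyset\}$.
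\end{proof}

When all $\pi(I)$ are units, dividing $\de_{J,I}$ by $\pi(J/I)$ gives the presentation in the form of \cite[Thm.~5.1]{DJS}.

\section{The case of type $A_{n-1}$}

\emph{In this section $W=\fS_n$ with $n\ge3$, $K=S=\{1,\dots,n-1\}$, and $q_s=q$.} Subsets of $S$ correspond to compositions of $n$, with $\hat a$ corresponding to $(a,n-a)$.

Suppose first that $k$ is a field of characteristic $p\geq0$. Let $e$ be the least integer $e\ge2$ with $1+q+\dots+q^{e-1}=0$. Put $P=\{1\}$ if there is no such $e$. Otherwise put $P=\{1,e\}$ if $p=0$, and $P=\{1,e,ep,ep^2,\dots\}$ if $p>0$. By the $q$-Lucas theorem, the Gaussian binomials $\binom mj_q$ with $0<j<m$ all vanish exactly when $m\in P$. So the primitive subsets are the compositions with all parts in $P$, as in \cite{DD}.

Each element of $P$ divides the next. Take a partition of $n$ with parts in $P\setminus\{n\}$. As long as possible, merge equal parts into the next larger element of $P\setminus\{n\}$. By the uniqueness of mixed radix expansions, this always ends in the same partition $\lambda$. So every such partition refines $\lambda$. By Lemma \ref{classes} there are three cases.
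\begin{itemize}
\item[(i)] $\lambda$ has at least three parts. Its class $\sC$ is the greatest class, and $(\sC,\sC)$ is the only maximal pair.
\item[(ii)] $\lambda=(b,a)$ with $b>a$. The maximal pairs are $(\{\hat a\},\{\hat b\})$ and $(\{\hat b\},\{\hat a\})$.
\item[(iii)] $\lambda=(a,a)$. Let $a'$ be the predecessor of $a$ in $P$. Considering the last merge, we see that each of the other partitions refines $(a,a',\dots,a')$. If $\sD$ is the class of this partition, the maximal pairs are $(\{\hat a\},\sD)$ and $(\sD,\{\hat a\})$.
\end{itemize}

Let $X_n$ consist of the following types and their images under $\sigma$:
\[
(\hat a,\widehat{n-a})\ \text{ for } a\mid n,\ a\le n/3,\qquad
\big(\widehat{n/2},\widehat{n/(2l)}\big)\ \text{ for primes } l\text{ with }2l\mid n .
\]
Then $|X_n|\le4d(n)$, where $d(n)$ is the number of divisors of $n$.

\begin{theorem}\label{typeA}
\begin{itemize}
\item[(1)] Over a field, the least number of relations generating $N_S$ is $2$ if $n$ is a sum of two elements of $P$, and is $1$ otherwise.
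\item[(2)] Over $\mathbb Z[q]$, the braid relations $\rho_x$ with $x\in X_n$ generate $N_S$.
\item[(3)] Suppose that $m-1$ is a prime power for every divisor $m$ of $n$ with $3\le m<n$. Then no set of fewer than $|X_n|$ relations generates $N_S$ over $\mathbb Z[q]$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) follows from (i)--(iii) and Theorem \ref{main}(2).

(2) The set $X_n$ is $\sigma$-stable. So by Lemma \ref{fibres} and Theorem \ref{main}(1), it is enough to find in it a type over each maximal pair, at each maximal ideal. Let $a$ be the smallest part of $\lambda$. Then $a\mid n$. In cases (i) and (ii) we have $a\le n/3$, and we take $(\hat a,\widehat{n-a})$ and its image under $\sigma$. In case (iii) choose a prime $l$ dividing $a/a'$. Then $a/l$ is a multiple of $a'$ smaller than $a$, so $\widehat{a/l}\in\sD$. We take $(\hat a,\widehat{a/l})$ and its image under $\sigma$.

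(3) We apply Lemma \ref{lower} over several fields. Given $b\ge1$ and a prime $l$, there is a specialisation with $bl^i\in P$ for all $i\ge0$: take characteristic $l$, and let the order of $q$ be the part of $b$ prime to $l$.

Let $a\mid n$ with $a\le n/3$. There is a specialisation with $a,n-a\in P$. For $a=1$ take $e=n-1$. For $a>1$ use the preceding remark, as $(n-a)/a$ is a prime power. By (ii), a generating set has a member with $(I,J)=(\hat a,\widehat{n-a})$ and a member with $(I,J)=(\widehat{n-a},\hat a)$.

Let $l$ be a prime with $2l\mid n$, and specialise so that $n/(2l)$ and $n/2$ lie in $P$. We are in case (iii); write $\sD_l$ for the class $\sD$. A generating set has a member with $I=\widehat{n/2}$ and $J\in\sD_l$, and a member with $I\in\sD_l$ and $J=\widehat{n/2}$. A member of $\sD_l$ differs from $\widehat{n/2}$, and its complement in $S$ consists of multiples of $n/(2l)$. Hence the $\sD_l$ for different $l$ are disjoint. We have found $|X_n|$ members with pairwise different ends.
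\end{proof}

The hypothesis of (3) holds for prime $n$, where two relations suffice, and for $n\le13$:
\[
\begin{array}{c|ccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13\\\hline
(n-1)(n-2)&2&6&12&20&30&42&56&72&90&110&132\\
|X_n|&2&4&2&6&2&6&4&6&2&12&2
\end{array}
\]

\begin{remark}
For $\fS_4$, the families (T1)--(T4) of \cite[\S8]{DJS} contain twelve relations. Two of the four relations (T4) can be omitted. Indeed, \eqref{transfer} and the identity $(1+q+q^2)-q(1+q)=1$ give
\[
\rho_{(\hat3,\hat2)}=[\hat3,\widehat{13},\hat1]\,\rho_{(\hat1,\hat2)}-q\,\rho_{(\hat3,\hat1)}\,[\hat3,\widehat{23},\hat2],
\]
and applying $\sigma$ gives a similar formula for $\rho_{(\hat2,\hat3)}$. Each of the three subsets $K$ of size two has $\mu(K)=2$ at $q=-1$. So the least size of a parabolic presentation of $E(\fS_4)$ over $\mathbb Z[q]$ is ten.
\end{remark}

\end{document}
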